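# Circle actions of given type and the integral kernels of the complex elliptic genera

Claude

*Autonomous unpublished manuscript*

## Introduction

The subject of this paper is the converse of the vanishing theorems for complex elliptic genera: which cobordism classes contain a manifold with a circle action of prescribed type?

For spin manifolds the rational answer is classical. The $\hat A$-genus is the only obstruction to a non-trivial action [AH], and the elliptic genus of level two is the only obstruction to an action of odd type (see [Oc], [Bo] and the introduction of [Hö]). Höhn's thesis [Hö] takes up the same question for Hirzebruch's genera $\varphi_n$ of level $n$.

Fix $N\ge2$. By an *$N$-manifold* we mean a closed $U$-manifold $X$ with a line bundle $\ell$ and an isomorphism $\ell^N\cong\det TX$. Their cobordism ring is $\Omega^{U,N}_*$. A circle action on a connected $N$-manifold that preserves the $U$-structure has a *type* $t\in\mathbf Z/N$, the obstruction to lifting it to $\ell$. If there are fixed points, $t$ is the sum of the rotation numbers at any of them. We consider the following ideals of the **integral** ring $\Omega^{U,N}_*$.

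- $I^N$ is generated by the connected $N$-manifolds with a non-trivial circle action, and $I^{N,t}$ by those with a non-trivial action of type $t$. As in [Hö], the actions need not be faithful.
- $J^N$ is generated by the $N$-manifolds that are twisted projective bundles $\widetilde{\mathbf{CP}}(E\oplus F)$ with $\operatorname{rk}E\equiv\operatorname{rk}F \pmod N$.
- The vanishing ideals are, for $t\not\equiv0 \pmod N$,
$$Z^{N,t}=\bigcap_{n\mid N,\ n\nmid t}\ker\varphi_n,\qquad Z^N=\bigcap_{j=1}^{N-1}\ker\chi(\,\cdot\,,K^{j/N}).$$

The inclusion $I^{N,t}\subset Z^{N,t}$ is due to Hirzebruch [Hi], the inclusion $I^N\subset Z^N$ to Hattori [Ha] and Krichever [K1], and $J^N\subset Z^{N,1}$ is [Hö, Korollar 2.4.2].

The main theorem of [Hö] says that after tensoring with $\mathbf C$ one has $J^N=I^{N,1}=Z^{N,1}$ and $I^N=Z^N$, with analogues for $SU$-manifolds. After Satz 2.4.4, Höhn conjectures that $I^{N,t}\otimes\mathbf C=Z^{N,t}\otimes\mathbf C$ for every proper divisor $t$ of $N$. He notes that twisted projective bundles cannot suffice when $t>1$. To my knowledge this conjecture has remained open.

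The integral results known to me concern the universal genus $\varphi_{ell}$ and the associated formal group laws, not the ideals $I^{N,t}$. Totaro [To] determined the kernel of $\varphi_{ell}$ on $\Omega^{SU}_*[\frac12]$, and Bauer and Yamashita [BY] determined its image on $\Omega^{SU}_*$. The coefficient ring of its formal group law is studied in [BB], [BU] and [Ba], and the rings for the levels $N\le6$ in [Bu].

We prove Höhn's conjecture, and we prove it, together with his theorem, over the integers up to a single factor $2$.

**Theorem A.** *Let $\nu=\gcd(2,N)$ and $t\not\equiv0\pmod N$. In $\Omega^{U,N}_*$ one has*

1. $\nu Z^{N,t}\subset I^{N,t}\subset Z^{N,t}$,
2. $\nu Z^{N,1}\subset J^N\subset Z^{N,1}$,
3. $\nu Z^{N}\subset I^{N}\subset Z^{N}$.

*Thus for odd $N$ all these inclusions are equalities. For even $N$ and odd $t$ the factor $2$ in (1) cannot be omitted.*

For even $N$ the quotients $Z^{N,t}/I^{N,t}$ are therefore $\mathbf F_2$-vector spaces. We do not compute them. The $SU$-analogues are in Theorem 3.3.2.

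Rationally, only one generator is missing from those of [Hö]. Let $\psi_m$ denote the $m$-th division polynomial.

**Theorem B.** *Let $t\mid N$ and $1<t<N$. There is an $N$-manifold $\Delta_{N,t}$ of complex dimension $2(N-t)$ with an action of type $t$ such that*
$$I^{N,t}\otimes\mathbf Q=I^{N,1}\otimes\mathbf Q+\langle\Delta_{N,t}\rangle .$$
*At a torsion point of order $n>1$ with $n\mid t$, its genus is*
$$\varphi_n(\Delta_{N,t})=\pm\,\nu\cdot\frac{\psi_N}{\psi_t}\cdot\frac{\psi_{t-1}}{\psi_{N-1}}\ne0 .$$
*In particular $2(N-t)$ is the first dimension in which the two rational ideals differ.*

Chapter 1 contains the geometric constructions. In Chapter 2 we compute complex cobordism modulo projective bundles. The result is presented by the symmetric matrix of Milnor hypersurfaces, whose determinant is a division polynomial. In Chapter 3 we obtain the new manifold by filling in a circle bundle over a Milnor hypersurface from two sides. The symmetry of the matrix then shows that nothing else is needed.

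## 1. Circle actions on $N$-manifolds

### 1.1 The ring $\mathcal P$ and the map $r$ to $\Omega^{U,N}_*$

In this section we replace $N$-manifolds by $U$-manifolds with an arbitrary line bundle. The way back is modelled on the operation $\partial$ of Conner and Floyd [CF]. It is the only source of the factor $\nu$.

All circle actions preserve the $U$-structure and are trivial on the stabilizing summand. We write $\mathbf C_t$ for the representation of weight $t$. Let $\Omega=\Omega^U_*$, graded by complex dimension, and let $\mathcal P=\Omega^U_*(\mathbf{CP}_\infty)$ be the cobordism ring of pairs $(X,\ell)$, with product $(X\times X',\ell\boxtimes\ell')$. It is a free $\Omega$-module with a basis $\beta_0=1,\beta_1,\dots$ such that
$$(X,\ell)=\sum_j[X_j]\,\beta_j, \tag{1}$$
where $X_j$ is the common zero set of $j$ transverse sections of $\ell$. Let $\iota:\Omega^{U,N}_*\to\mathcal P$ be the forgetful homomorphism.

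The zero set $\partial(X,\ell)$ of a transverse section of $\det TX\otimes\ell^{-N}$ is an $N$-manifold with root $\ell$. Choose integers with $2c_0+(2-N)c_1=\nu$ and put
$$r(X,\ell)=\sum_{j=0,1}c_j\,\partial\bigl(X\times\mathbf{CP}_1,\ \ell\boxtimes\mathcal O(j)\bigr).$$

**Lemma 1.1.1.** *The map $r:\mathcal P\to\Omega^{U,N}_*$ is $\Omega^{U,N}_*$-linear, and $r\circ\iota=\nu$.*

**Proof.** For a product with an $N$-manifold, the section can be taken from the other factor. This gives linearity. Moreover $r(1)=2c_0+(2-N)c_1$. ∎

**Definition 1.1.2.** A pair $(X,\ell)$, possibly with boundary, with a circle action lifted to $\ell$ is *admissible of type $t\in\mathbf Z$* if the action is non-trivial on every component and all isotropy groups act trivially on the fibres of
$$\xi=\det TX\otimes\ell^{-N}\otimes\mathbf C_{-t}.$$

A free action is admissible of every type.

**Lemma 1.1.3.** *If $(X,\ell)$ is closed and admissible of type $t$, then $\partial(X,\ell)$ and $r(X,\ell)$ lie in $I^{N,t}$.*

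**Proof.** By averaging, $\xi$ is generated by finitely many invariant sections. It is therefore the pull-back of $\mathcal O(1)$ under an invariant map to a projective space. By Sard's theorem, a generic hyperplane is transverse to this map and to its restriction to the fixed set. The preimage is an invariant submanifold, and the action is non-trivial on each of its components.

Its normal bundle $\xi$ is a summand of a trivial bundle with trivial action, so it inherits an invariant $U$-structure. Its determinant bundle is equivariantly isomorphic to $\ell^N\otimes\mathbf C_t$, so the action has type $t$. The same argument applies to $X\times\mathbf{CP}_1$. ∎

### 1.2 Twisted projective bundles and three bounding constructions

We now introduce the relations by which $\mathcal P$ will be divided, and show that certain circle bundles over them bound admissible manifolds.

Let $E,F$ be complex bundles over a $U$-manifold $B$. The twisted projective bundle $\widetilde{\mathbf{CP}}(E\oplus F)$ of [Hö, Definition 1.3.4] is the manifold $\mathbf{CP}(E\oplus\overline F)$ with stable tangent bundle
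$$TB\oplus\bigl(E\otimes\mathcal O(1)\bigr)\oplus\bigl(F\otimes\mathcal O(-1)\bigr).$$

Let $\mathfrak F\subset\Omega$ be spanned by these manifolds, where $E$ and $F$ are sums of the same positive number of line bundles. Let $\mathfrak J_m\subset\mathcal P$ be spanned by the pairs $(\mathbf{CP}(E),\mathcal O(1))$ with $\operatorname{rk}E=m$. Both are ideals. Since $\Omega_*(BU(1)^m)\to\Omega_*(BU(m))$ is onto, sums of line bundles suffice to span $\mathfrak J_m$.

**Lemma 1.2.1.** *For every integer $t\ne0$, the ideal $\mathfrak F\mathcal P+\mathfrak J_N$ is spanned by admissible pairs of type $t$. Moreover $r(\mathfrak F\mathcal P+\mathfrak J_N)\subset J^N$.*

**Proof.** The ideal is spanned by twisted projective bundles of sums of line bundles with $\operatorname{rk}E-\operatorname{rk}F=jN$, $j\in\{0,1\}$, where $\ell$ is $\mathcal O(j)$ times a bundle from the base. Let the circle act with weight $t$ on one summand of $E$, as in [Hö, Satz 1.3.6]. The determinant of the tangent bundle is $\det TB\otimes\det E\otimes\det F\otimes\mathcal O(jN)$. Hence $\xi$ is pulled back from $B$, with trivial action. So the pair is admissible, and $\partial$ merely restricts the bundle to a hypersurface of the base. ∎

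We write $\chi:\Omega\to\mathbf Z[q]$ for the $\chi_y$-genus with $q=-y$, and $[m]=1+q+\dots+q^{m-1}=\chi(\mathbf{CP}_{m-1})$. This genus is multiplicative in twisted projective bundles. It vanishes on $\mathfrak F$, because the fibre then has no non-zero Chern numbers.

For a compact manifold $V$ with a circle action that is free on $\partial V$, put
$$\chi^{\rm fix}(V)=\sum_Y q^{d(Y)}\chi(Y).$$
Here $Y$ runs over the fixed components and $d(Y)$ is the number of negative rotation numbers. For closed $V$ one has $\chi^{\rm fix}(V)=\chi(V)$ by [HT].

To a closed $U$-manifold $B$ with two line bundles $\ell_1,\ell_2$ we attach the circle bundle $S(B)=\partial D(\eta)$ of $\eta=\ell_2\otimes\ell_1^{-1}$. It carries the scalar action and the line bundle $\ell$ pulled back from $\ell_2$. A cobordism of such triples gives a cobordism with free action.

**Lemma 1.2.2.** *Let $1<t<N$. In each of the following cases there is an admissible pair $V$ of type $t$ as stated.*

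(a) *$B=\mathbf{CP}(E)$ over $B_0$ with $\operatorname{rk}E=t$, where $\ell_1=\mathcal O(1)$ and $\ell_2$ comes from $B_0$. Then $\partial V=S(B)$ and $\chi^{\rm fix}(V)=\chi(B_0)$.*

(b) *$B=\mathbf{CP}(E)$ over $B_0$ with $\operatorname{rk}E=N-t$, where $\ell_2=\mathcal O(1)$ and $\ell_1$ comes from $B_0$. Then $\partial V=-S(B)$ and $\chi^{\rm fix}(V)=q^{N-t}\chi(B_0)$.*

(c) *$B=W\times B_0$, where $W$ is one of the manifolds spanning $\mathfrak F$ and $\ell_1,\ell_2$ come from $B_0$. Then $\partial V=S(B)$ and $\chi^{\rm fix}(V)=0$.*

**Proof.** (a) The bundle $\eta$ is the tautological bundle of $\mathbf{CP}(E\otimes\ell_2)$. Take $V=D(E\otimes\ell_2)$ with the scalar action and $\ell=\ell_2$. The action is free outside the zero section, and on the zero section $\xi$ has weight $t-t=0$.

(b) The decomposition $\mathbf{CP}(\eta\oplus\mathbf C)=D(\eta)\cup D(\eta^{-1})$ shows that $-S(B)=\partial D(\eta^{-1})$, with the inverse scalar action. Now $\eta^{-1}$ is the tautological bundle of $\mathbf{CP}(E\otimes\ell_1)$, so we take $V=D(E\otimes\ell_1)$ with the inverse scalar action. On $S(B)$, the tautological section identifies the pull-back of $\eta$ with $\mathbf C_{-1}$. Hence $\ell$ extends to $V$ as $\ell_1\otimes\mathbf C_{-1}$. On the zero section $\xi$ has weight $-(N-t)+N-t=0$.

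(c) Give $W$ the action of type $t-1$ from Lemma 1.2.1, and give $W\times D^2$ the diagonal action. Let
$$V=S(B_0)\times_{S^1}(W\times D^2),$$
with the fibrewise action and with $\ell$ pulled back from $\ell_2$. The map $(w,y)\mapsto[y,w,1]$ identifies $W\times S(B_0)=S(B)$ equivariantly with $\partial V$.

The isotropy groups act on $\det TV$ with weight $(t-1)+1$, so $V$ is admissible. Its fixed set is $W^{S^1}\times B_0$, with the rotation numbers of $W$ and one further rotation number $+1$. Therefore $\chi^{\rm fix}(V)=\chi(W)\chi(B_0)=0$. ∎

## 2. Elliptic genera and division polynomials

### 2.1 The genera $\varphi_{ell}$ and $\varphi_n$

This section recalls the genera and extends them, together with their rigidity, to $\mathcal P$.

The universal genus $\varphi_{ell}$ takes values in $R=\mathbf Q[A,B,C,D]$, where the variables have degrees $1,2,3,4$. It is rationally surjective, and it is injective in degrees $\le4$ [Hö, Satz 2.2.3]. For a lattice $L$, a point $z\notin L$ and $A\in\mathbf C$, its specialization at
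$$(B,C,D)=\bigl(24\wp(z),\ \wp'(z),\ 6\wp(z)^2-g_2/2\bigr)$$
has the characteristic series $u\,g(u)$, where
$$g(u)=e^{(A/2+\zeta(z))u}\,\frac{\sigma(z-u)}{\sigma(u)\sigma(z)}$$
(see [Hö, §§2.2, 2.5] and [K2]). These points are Zariski dense.

If $z$ has order $n>1$ in $\mathbf C/L$, there is exactly one $A$ for which $g^n$ is elliptic. We denote this function $g$ by $g_z$ and its multiplicative class by $\Phi_z$. The genus $\varphi_n(X)$ is the function $(L,z)\mapsto\int_X\Phi_z(TX)$ on the pairs of order $n$. For $\alpha\in\mathbf C$ we define ring homomorphisms
$$\varepsilon^m_{z,\alpha}:\mathcal P\to\mathbf C,\qquad (X,\ell)\mapsto\int_X\Phi_z(TX)\,e^{\alpha(c_1(X)-m\,c_1(\ell))}.$$
On $\Omega$ they are the specializations of $\varphi_{ell}$ at $(L,z)$, and $A$ takes every value as $\alpha$ varies. On an $m$-manifold, $\varepsilon^m_{z,\alpha}$ is the value of $\varphi_n$ at $(L,z)$.

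Let $E,F$ have Chern roots $x_i,y_j$. For any genus with series $u\,g(u)$, the integral of its class along the fibres of $\widetilde{\mathbf{CP}}(E\oplus F)$ is
$$\operatorname{res}_{u=0}\prod_i g(u+x_i)\prod_j g(-u+y_j)\,du, \tag{2}$$
expanded in the $x_i,y_j$. This vanishes when the coefficients are elliptic functions with poles only on $L$. Hence $\varphi_{ell}(\mathfrak F)=0$, and $\varepsilon^m_{z,\alpha}(\mathfrak J_m)=0$ whenever $mz\in L$. In particular $\mathfrak F$ is zero in degrees $\le4$.

**Theorem 2.1.1** (Hirzebruch [Hi]; see [Hö, Satz 2.4.1]). *Let $X$ be an $N$-manifold with a circle action of type $t$, and let $z$ have order $n>1$ with $n\mid N$. Then the equivariant integral $\int_X\Phi_z(TX)\in\mathbf C[[u]]$ is constant. It is zero if $n\nmid t$.*

**Corollary 2.1.2.** *For a closed admissible pair of type $t$, the same two assertions hold for the equivariant integral $\int_X\Phi_z(TX)\,e^{\alpha c_1(\xi)}$.*

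**Proof.** Put $T_d=\int_X\Phi_z(TX)\,c_1(\xi)^d$. This is zero for large $d$, because $\xi$ comes from a projective space with trivial action.

For $d\ge1$ choose non-zero integers $j_1,\dots,j_d$ with sum $1$. As in Lemma 1.1.3, the common zero set of generic invariant sections of $\xi^{j_1},\dots,\xi^{j_d}$ is an $N$-manifold with an action of type $t$. Its equivariant genus is $j_1\cdots j_d\,T_d$ plus a $\mathbf C$-linear combination of the $T_{d'}$ with $d'>d$. Similarly, the equivariant genus of $\partial(X\times\mathbf{CP}_1,\ell)$ is $2T_0$ plus a combination of the $T_d$ with $d\ge1$. Now apply Theorem 2.1.1 and descending induction on $d$. ∎

### 2.2 The ring $\Lambda=\Omega/\mathfrak F$

We show that $\mathfrak F$ is the whole integral kernel of $\varphi_{ell}$. Away from $2$ this is close to Totaro's theorem [To]. For the image of $\varphi_{ell}$, an integral Weierstrass model and freeness over polynomial subrings were obtained by Bakuradze [Ba], building on [BB] and [BU]. We need the geometric ideal $\mathfrak F$ at all primes, so we give a direct proof.

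Let $x+_\Omega y$ be the formal group law of $\Omega$, let $\bar x$ be its inverse, and let $\omega=\sum[\mathbf{CP}_n]x^n\,dx$. For a Laurent series $h$ put $\operatorname{Res}h=\operatorname{res}(h\omega)$ and $\bar h(x)=h(\bar x)$. Define $h_i=(-1)^ix^{-i-1}+\cdots$ by
$$\frac1{x+_\Omega y}=\sum_{i\ge0}h_i(x)\,y^i .$$
Let $s$ be an indeterminate of degree $1$, and put
$$\mathfrak x=-h_0\bar h_0,\qquad \mathfrak y=(h_1-sh_0)\bar h_0,\qquad \mathfrak z=(h_1-sh_0)(\bar h_1-s\bar h_0).$$
The leading terms are $x^{-2}$, $x^{-3}$ and $x^{-4}$.

**Proposition 2.2.1.** *There are $a_i\in\Lambda[s]$ of degree $i$ with*
$$\mathfrak y+\bar{\mathfrak y}=-a_1\mathfrak x-a_3,\qquad \mathfrak z=\mathfrak x^2+a_2\mathfrak x+a_4, \tag{3}$$
*and consequently*
$$\mathfrak y^2+a_1\mathfrak x\mathfrak y+a_3\mathfrak y=\mathfrak x^3+a_2\mathfrak x^2+a_4\mathfrak x. \tag{4}$$
*The ring $\Lambda[s]$ is free over the polynomial ring $\mathbf Z[a_1,a_2,a_3,a_4]$, with one basis element in each degree $\ge0$. In particular $\Lambda$ is torsion free, and $\varphi_{ell}$ identifies $\Lambda\otimes\mathbf Q$ with $R$.*

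**Proof.** *Step 1: residues.* Formula (2) for the universal genus is Quillen's residue formula [Qu]. Apply it over products of projective spaces, with one hyperplane bundle for each summand of $E$ and $F$. By induction on the indices,
$$\operatorname{Res}\bigl(h_{i_1}\cdots h_{i_n}\bar h_{j_1}\cdots\bar h_{j_n}\bigr)\in\mathfrak F .$$
For a $\Lambda[s]$-algebra $T$, let $\mathcal O_T\subset T((x))$ be the $T$-algebra generated by the products $h_i\bar h_j$. Then $\operatorname{Res}$ vanishes on $\mathcal O_T$.

The monomials $\mathfrak x^i$ and $\mathfrak x^i\mathfrak y$ have the pole orders $0,2,3,4,\dots$, and we claim that they span $\mathcal O_T$. After subtracting a combination of them, an element has the form $b_{-1}x^{-1}+b_1x+b_2x^2+\cdots$. Its residue is $b_{-1}$, so $b_{-1}=0$. If $b_n$ were the first non-zero coefficient, the product with the monomial of pole order $n+1$ would have residue $b_n$. This proves the claim.

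*Step 2: the equation.* Step 1 with $T=\Lambda[s]$ gives (3), except for a possible term $b\,\mathfrak y$ in $\mathfrak z$. Since $\bar{\mathfrak z}=\mathfrak z$ and $\bar{\mathfrak x}=\mathfrak x$, we have $2b=0$. But $b$ has degree $1$, where $\Lambda[s]=\Omega[s]$ is torsion free, so $b=0$. Equation (4) follows from $\mathfrak y\bar{\mathfrak y}=-\mathfrak x\mathfrak z$.

*Step 3: the quotient $T=\Lambda[s]/(a_1,\dots,a_4)$.* Over $T$ we have $\mathfrak y^2=\mathfrak x^3$ and $\bar{\mathfrak y}=-\mathfrak y$. Thus $w=\mathfrak x/\mathfrak y=x+\cdots$ is a coordinate with $\mathfrak x=w^{-2}$, $\mathfrak y=w^{-3}$ and $\bar w=-w$.

Let $\mathcal G$ be the $T$-span of the $h_i$, so that $T((x))=\mathcal G\oplus T[[x]]$. Under the residue pairing $\mathcal G$ is orthogonal to $\bar{\mathcal G}$, and no non-zero power series is. So $\mathcal G$ is the orthogonal complement of $\bar{\mathcal G}$, and is therefore an $\mathcal O_T$-module. It contains $h_0$ and $h_1-sh_0=-h_0/w$. Comparing pole orders gives $\mathcal G=h_0\,T[w^{-1}]$.

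Let $v=w(y)$, and let $G(w,v)$ be the group law in the coordinate $w$. By associativity, $h_0(x+_\Omega y)$ and $h_1(x+_\Omega y)$ lie in $\mathcal G[[v]]$. Dividing by $h_0(x)$, we see that
$$\kappa=\frac{x}{x+_\Omega y}\qquad\text{and}\qquad\frac\kappa G$$
lie in $T[w^{-1}][[v]]$. Since $\kappa\equiv1 \pmod v$, the series $1/G$ lies in this ring too.

Because $G(w,-w)=0$, both $(w+v)/G$ and $(w+v)\kappa$ are power series in $w,v$. By what we have just shown, they have degree at most $1$ in $w$. The first is symmetric and equals $1$ at $w=0$, so it is $1+cwv$ for some $c\in T$. Then $\omega=dw/(1-cw^2)$ and $c=\operatorname{Res}\mathfrak y=0$. Hence $G=w+v$.

With $\theta(w)=w/x$, the second series is $w\,\theta(w+v)/\theta(w)$. It follows that $\theta(w+v)=\theta(w)\theta(v)$. Therefore the coefficients $\gamma_n$ of $\theta$ span a subring $\Gamma$ of $T$ over $\mathbf Z$.

This subring contains the coefficients of $x=w/\theta(w)$, hence those of the formal group law, and hence the image of $\Omega$ by [Qu]. It also contains $s$, because $s\mathfrak x=w^{-3}-h_1\bar h_0$. So $T=\Gamma$.

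*Step 4: counting.* By Step 3, lifts of the $\gamma_n$ generate $\Lambda[s]$ over $\mathbf Z[a_1,\dots,a_4]$. The free module on these generators has the Poincaré series $(1-\tau)^{-1}\prod_{i=1}^4(1-\tau^i)^{-1}$. This is also the series of $R[s]$, onto which $\Lambda[s]\otimes\mathbf Q$ maps. So there are no relations. ∎

Let $\psi_m\in\mathbf Z[a_1,\dots,a_4]$ be the value of the $m$-th division polynomial of the cubic (4) at the point $(0,0)$. It has degree $m^2-1$, and $\psi_1=1$. From now on $\mathbf F$ denotes $\mathbf Q$ or a prime field $\mathbf F_p$, and $\Lambda_{\mathbf F}=\Lambda\otimes\mathbf F$.

**Lemma 2.2.2.** *Let $m\ge2$.*

(a) *The element $\psi_m$ lies in $\Lambda$ and does not depend on $A$. At $(L,z)$ it vanishes if and only if $mz\in L$. Every element of $R$ that vanishes at all these points, for all $A$, is divisible by $\psi_m$.*

(b) *The element $\psi_m$ is a non-zero-divisor in $\Lambda_{\mathbf F}$, and each of $\psi_m,\psi_{m-1}$ is a non-zero-divisor modulo the other.*

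(c) *If $t\mid m$, then $\psi_t$ divides $\psi_m$ in $\Lambda$.*

**Proof.** (a) At $(L,z,A)$ we have $h_0=g(u)$ and $h_1=g'(u)$. So $\mathfrak x=\wp(u)-\wp(z)$, and $\mathfrak y$ is an elliptic function with leading term $u^{-3}$ and poles only on $L$. Both vanish at $u=-z$. Thus (4) is a Weierstrass equation of $\mathbf C/L$, and $\psi_m$ is, up to sign, the classical division polynomial in $\wp(z),\wp'(z),g_2$. It involves neither $s$ nor $A$.

The fibres of $(\wp,\wp',g_2)\mapsto(g_2,g_3)$ are affine cubics. The polynomial $\psi_m$ vanishes identically on none of them. On the smooth ones it has simple zeros, exactly at the non-zero $m$-torsion points. So it is square free, and these points are dense in its zero set.

(b) Over any field, two consecutive division polynomials vanish simultaneously only at a singular point of the cubic [Ay, Théorème A]. The point $(0,0)$ is singular only if $a_3=a_4=0$. This locus has codimension two, and $\psi_2=a_3$. So $\psi_m$ and $\psi_{m-1}$ are non-zero and coprime in $\mathbf F[a_1,\dots,a_4]$. The assertion follows from the freeness in Proposition 2.2.1.

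(c) Divisibility holds in $R$ by (a), and $\Lambda/\psi_t$ is torsion free by (b). ∎

### 2.3 The rings $\mathcal A_m$ and the Milnor hypersurfaces

In this section we compute the $\Lambda$-algebra
$$\mathcal A_m=\mathcal P/(\mathfrak F\mathcal P+\mathfrak J_m).$$
Let $H_{i,j}\subset\mathbf{CP}_i\times\mathbf{CP}_j$ be the hypersurface of bidegree $(1,1)$, with $H_{0,0}=\emptyset$. Consider the symmetric matrix over $\Lambda$ and its determinant,
$$\mathsf H_m=\bigl([H_{i,j}]\bigr)_{0\le i,j\le m},\qquad d_m=\det\mathsf H_m .$$

**Proposition 2.3.1.** *One has $d_1=-1$, and for $m\ge2$ the following hold.*

(a) *$d_m=\pm\psi_m$ and $\chi(d_m)=(-1)^mq^{m(m-1)/2}[m]$.*

(b) *$\mathcal A_m$ is generated by $\beta_0,\dots,\beta_{m-2}$. It is the cokernel of $\mathsf H_m:\Lambda^{m+1}\to\Lambda^{m+1}$, where the $j$-th basis vector corresponds to $\beta_{m-j}$. It is torsion free.*

(c) *An element of $\mathcal A_m$ is zero if it is killed by all $\varepsilon^m_{z,\alpha}$ with $mz\in L$.*

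(d) *On $\mathcal A_m\otimes\mathbf F$, multiplication by $d_{m-1}$ is injective and has its image in $\Lambda_{\mathbf F}\cdot1$. The annihilator of $1$ is $(d_m)$.*

**Proof.** For $j\ge m-1$, the bundle $\mathbf{CP}(\mathcal O(1)\oplus\mathbf C^{m-1})$ over $\mathbf{CP}_{j-m+1}$ has the class $\pm\beta_j$ modulo the $\beta_i$ with $i<j$. This gives the generators.

For $i\le m$, the hypersurface $H_{i,m}$ is a $\mathbf{CP}_{m-1}$-bundle over $\mathbf{CP}_i$. So (1) gives
$$\sum_{j=0}^m[H_{i,j}]\,\beta_{m-j}=(H_{i,m},\mathcal O(0,1))\in\mathfrak J_m .$$
Hence $\mathcal C=\operatorname{coker}\mathsf H_m$ maps onto $\mathcal A_m$.

We have $\chi(H_{i,j})=[i+1][j]$ for $i\le j$. For $i=m,\dots,1$, subtract $[i+1]/[i]$ times row $i-1$ from row $i$. The new row $i$ has zeros in the columns $j\ge i$, and it has $[i]^2-[i+1][i-1]=q^{i-1}$ in column $i-1$. Row $0$ ends with $[m]$. This gives the formula for $\chi(d_m)$.

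If $mz\in L$, the numbers $\varepsilon^m_{z,\alpha}(\beta_{m-j})$ form a non-zero null vector of the specialized matrix. So $\psi_m$ divides $d_m$ in $R$, by Lemma 2.2.2(a). Both have degree $m^2-1$. Neither is divisible by a prime in $\Lambda$, by the formula for $\chi(d_m)$ and Lemma 2.2.2(b). This proves (a).

We use an elementary fact. Let $\mathsf H$ be a square matrix over a ring, let $f$ be a non-zero-divisor, and suppose $\det\mathsf H$ is a non-zero-divisor modulo $f$. Then $f$ acts injectively on $\operatorname{coker}\mathsf H$. Indeed, $fv=\mathsf Hw$ implies $(\det\mathsf H)\,w\equiv0\pmod f$, so $w=fw'$ and $v=\mathsf Hw'$. Taking $f=p$ shows that $\mathcal C$ is torsion free. Taking $f=d_{m-1}$ shows that $d_{m-1}$ acts injectively on $\mathcal C\otimes\mathbf F$.

The upper left block of $\mathsf H_m$ is $\mathsf H_{m-1}$. Multiplying the first $m$ relations by its adjugate gives $d_{m-1}\mathcal C\subset\Lambda\cdot1$. If $f\cdot1=0$ in $\mathcal C\otimes\mathbf F$, Cramer's rule gives $d_m\mid fd_{m-1}$, hence $d_m\mid f$. Conversely $d_m$ kills $\mathcal C$. This proves (d) for $\mathcal C$.

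Finally let $v\in\mathcal C$ be killed by all $\varepsilon^m_{z,\alpha}$ with $mz\in L$, and write $d_{m-1}v=f\cdot1$. By Lemma 2.2.2(a), $d_m$ divides $f$ in $R$. So $d_{m-1}v=0$ rationally, and thus $v=0$. Since these homomorphisms factor through $\mathcal A_m$, we obtain $\mathcal C=\mathcal A_m$ and (c). ∎

## 3. Computation of the ideals

In Sections 3.1 and 3.2 we assume $N=kt$ with $k,t\ge2$, until the proof of Theorem A.

### 3.1 Construction of a special manifold

We glue the pieces from Lemma 1.2.2. The principle of the construction is the one used for the manifold $W_4$ in [Hö, Lemma 1.4.4].

**Proposition 3.1.1.** *There is a closed admissible pair $\Delta$ of type $t$ and complex dimension $2(N-t)$ with*
$$\chi(\Delta)=[N-t+1]\,\frac{[N]}{[t]} .$$

**Proof.** Put $m=N-t=(k-1)t$ and consider the triple
$$\Theta=\bigl(H_{m,m};\ \ell_1=\mathcal O(k-1,0),\ \ell_2=\mathcal O(0,1)\bigr)$$
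in $\Omega_*(\mathbf{CP}_\infty\times\mathbf{CP}_\infty)=\mathcal P\otimes_\Omega\mathcal P$. The projection to the first factor $\mathbf{CP}_m$ puts $\Theta$ in case (b) of Lemma 1.2.2. So $-S(\Theta)$ bounds an admissible pair with $\chi^{\rm fix}=q^m[m+1]$.

On the other hand, (1) gives $\Theta=\sum_j\Theta_j\otimes\beta_j$ with $\Theta_j=(H_{m,m-j},\mathcal O(k-1,0))$. The pair $(H_{m,m-j},\mathcal O(1,0))$ lies in $\mathfrak J_m$, by the projection to the second factor. If $tz\in L$, we therefore have
$$\varepsilon^t_{z,\alpha}(\Theta_j)=\varepsilon^m_{z,\alpha}\bigl(H_{m,m-j},\mathcal O(1,0)\bigr)=0 .$$
By Proposition 2.3.1(c), $\Theta_j\in\mathfrak F\mathcal P+\mathfrak J_t$.

Hence $\Theta$ is cobordant to the disjoint union of a triple as in case (a), with base $B_0$, and triples as in case (c). Take the circle bundle over such a cobordism, and close all its boundary components by Lemma 1.2.2. The result is a closed admissible pair $\Delta$ of complex dimension $2m$.

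Forgetting the line bundles gives $[m+1][m]=\chi(H_{m,m})=[t]\,\chi(B_0)$. Therefore
$$\chi(\Delta)=\chi(B_0)+q^m[m+1]=[m+1]\,\frac{[m]+q^m[t]}{[t]}=[m+1]\,\frac{[N]}{[t]}.\qquad∎$$

For $t=2$ this is the $\chi_y$-genus of the Grassmannian of planes in $\mathbf C^N$. For $N=2t$ it is that of the $N$-dimensional quadric.

### 3.2 Computation of $I^{N,t}$ and $J^N$

We show that the bundles with fibre $\Delta$ fill out
$$\mathcal N=\{a\in\mathcal A_N\mid d_t\,a=0\}.$$

For a pair $(B,\ell')$, let $\delta(B,\ell')$ be the bundle with fibre $\Delta$ associated to the circle bundle of $\ell'^{-1}$. Its line bundle is induced from that of $\Delta$. With the fibrewise action it is admissible of type $t$.

**Lemma 3.2.1.** *This construction induces a $\Lambda$-linear map $\delta:\mathcal A_t\to\mathcal N$ of degree $2(N-t)$ with $\delta(1)=\Delta$. For $Nz\in L$ and $b\in\mathcal P$,*
$$\varepsilon^N_{z,\alpha}(\delta b)=\varepsilon^N_{z,\alpha}(\Delta)\,\varepsilon^t_{z,\alpha}(b). \tag{5}$$

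**Proof.** On the total space, $c_1-Nc_1(\ell)$ is the sum of $c_1(B)-t\,c_1(\ell')$ and the class induced by $\xi$. Integration along the fibre and Corollary 2.1.2 give (5).

Let $b\in\mathfrak F\mathcal P+\mathfrak J_t$. If $tz\in L$, the second factor in (5) vanishes. Otherwise the first factor vanishes, by Corollary 2.1.2. So $\delta b=0$ in $\mathcal A_N$, by Proposition 2.3.1(c). The image lies in $\mathcal N$ because $d_t$ kills $\mathcal A_t$. ∎

The next argument is a form of linkage [PS], carried out with the symmetric matrices $\mathsf H_m$.

**Lemma 3.2.2.** *The graded vector space $\mathcal N\otimes\mathbf Q$ is isomorphic to $\mathcal A_t\otimes\mathbf Q$, shifted by $2(N-t)$. In $\mathcal A_N$ one has*
$$d_{N-1}\,\Delta=d_{t-1}\,\frac{d_N}{d_t}\cdot1 . \tag{6}$$

**Proof.** Since $\mathcal A_N$ is torsion free, we may tensor all modules with $\mathbf Q$. Let $\mathcal Q=R[d_N^{-1}]/R$. Multiplication by $d_{N-1}$ is injective on $\mathcal Q$. For $m\in\{t,N\}$ the formula
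$$\langle a,b\rangle_m=a^{\mathsf T}\mathsf H_m^{-1}b\in\mathcal Q$$
defines a pairing on $\mathcal A_m$, because $\mathsf H_m$ is symmetric. It identifies $\mathcal A_m$ with $\operatorname{Hom}_R(\mathcal A_m,\mathcal Q)$. Indeed, such a homomorphism is a row vector over $R[d_N^{-1}]$, taken modulo $R^{m+1}$, whose product with $\mathsf H_m$ has entries in $R$. The pairing has degree $1-2m$, and $\langle1,1\rangle_m=d_{m-1}/d_m$.

The map $\rho(X,\ell)=(X,\ell^k)$ satisfies $\varepsilon^t_{z,\alpha}\circ\rho=\varepsilon^N_{z,\alpha}$. By Proposition 2.3.1(c) it induces $\rho:\mathcal A_N\to\mathcal A_t$. This map is rationally onto, since $\rho(\beta_j)=k^j\beta_j+\cdots$. Its adjoint $\rho^*:\mathcal A_t\to\mathcal A_N$ is thus injective, has degree $2(N-t)$, and takes values in $\mathcal N$.

Conversely, let $a\in\mathcal N$ and $b\in\ker\rho$. Write $d_{N-1}b=f\cdot1$. Applying $\rho$ shows that $d_t\mid f$. So $d_{N-1}\langle a,b\rangle_N=0$, and hence $\langle a,b\rangle_N=0$. Thus $\langle a,\cdot\rangle_N$ factors through $\rho$, and $a$ lies in the image of $\rho^*$. This proves the first assertion. It also shows that $\Delta=c\,\rho^*(1)$ for some $c\in\mathbf Q$.

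The elements $d_{N-1}\rho^*(1)$ and $d_{t-1}(d_N/d_t)\cdot1$ have the same pairing with $1$, namely $d_{N-1}d_{t-1}/d_t$. Since $d_{N-1}\mathcal A_N\subset R\cdot1$, they have the same pairing with every element. So they are equal.

It remains to find $c$. At a primitive $t$-th root of unity $q$, the genus $\chi$ defines a homomorphism $\mathcal A_N\to\mathbf C$. At this value,
$$[N-t+1]=1,\qquad [N]/[t]=k,\qquad [t-1]=[N-1]\neq0 .$$
Proposition 3.1.1 gives $\chi(\Delta)=k$. Proposition 2.3.1(a) gives
$$\chi(\rho^*(1))=q^{N-t}\,\frac{[N]}{[t]}\,\frac{[t-1]}{[N-1]}=k .$$
Hence $c=1$. ∎

**Theorem 3.2.3.** *The map $\delta:\mathcal A_t\to\mathcal N$ is an isomorphism.*

**Proof.** We show that $\delta:\mathcal A_t\otimes\mathbf F_p\to\mathcal A_N\otimes\mathbf F_p$ is injective for every prime $p$. Suppose $\delta(v)=0$, and write $d_{t-1}v=f\cdot1$ with $f\in\Lambda_{\mathbf F_p}$. By (6),
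$$0=d_{N-1}d_{t-1}\,\delta(v)=f\,d_{t-1}\,\frac{d_N}{d_t}\cdot1 .$$
By Proposition 2.3.1(d), $d_N$ divides $fd_{t-1}\,d_N/d_t$. The factor $d_N/d_t$ is a non-zero-divisor, because $d_N$ is one. So $d_t\mid fd_{t-1}$, and then $d_t\mid f$ by Lemma 2.2.2(b). Thus $d_{t-1}v=0$, and $v=0$.

In each degree, $\mathcal A_t$ and $\mathcal A_N$ are free abelian groups of finite rank. So $\delta$ is injective and $\mathcal A_N/\delta(\mathcal A_t)$ is torsion free. By Lemma 3.2.2, $\mathcal N/\delta(\mathcal A_t)$ is a torsion group. It is therefore zero. ∎

**Proof of Theorem A, (1) and (2).** Only the left-hand inclusions need proof. We may assume $t\mid N$, since $Z^{N,t}$ depends only on $\gcd(t,N)$, and an action can be composed with a power map of the circle. Let $X\in Z^{N,t}$.

If $t=1$, Proposition 2.3.1(c) gives $\iota X\in\mathfrak F\mathcal P+\mathfrak J_N$. By the lemmas of Chapter 1, $\nu X=r\iota X$ lies in $J^N\cap I^{N,1}$.

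Let $t>1$. At an $N$-torsion point $z$, either $d_t$ vanishes or $\varepsilon^N_{z,\alpha}(\iota X)=0$. So $\iota X\in\mathcal N$, by Proposition 2.3.1(c). By Theorem 3.2.3,
$$\iota X\in\delta(\mathcal P)+\mathfrak F\mathcal P+\mathfrak J_N\qquad\text{in }\mathcal P.$$
The right-hand side is spanned by admissible pairs of type $t$. Hence $\nu X=r\iota X\in I^{N,t}$.

For the last assertion of the theorem, let $N$ be even and $t$ odd. The root $\ell^{N/2}$ defines a spin structure on every $N$-manifold, and an action of type $t$ is an odd action for this structure. The circle with its Lie framing is an $N$-manifold. It lies in $Z^{N,t}$ and is non-zero in $\Omega^{Spin}_1$. A circle with an odd action, however, carries the bounding spin structure. So this class is not in $I^{N,t}$. ∎

**Proof of Theorem B.** Put $\Delta_{N,t}=r\Delta$. At an $N$-torsion point $d_{N-1}$ does not vanish. So (6) determines $\varepsilon^N_{z,\alpha}(\Delta)$ and shows that it does not depend on $\alpha$. The numbers $\int_\Delta\Phi_z\,c_1(\xi)^d$ with $d\ge1$ therefore vanish. The definition of $r$ now gives $\varepsilon^N_{z,\alpha}(\iota r\Delta)=\nu\,\varepsilon^N_{z,\alpha}(\Delta)$.

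This is the stated formula for the genus. Its value is non-zero because the zeros of $\psi_N$ are simple. It also follows that $\iota\Delta_{N,t}=\nu\Delta$ in $\mathcal A_N$.

By (5) we have $\delta(\rho b)=\Delta\cdot b$, and $\rho$ is rationally onto. So for $X\in I^{N,t}$ there is $b\in\mathcal P\otimes\mathbf Q$ with $\iota X=\iota\Delta_{N,t}\cdot b$ in $\mathcal A_N\otimes\mathbf Q$. Applying $r$ gives $\nu X\equiv\Delta_{N,t}\cdot r(b)$ modulo $I^{N,1}\otimes\mathbf Q$. ∎

### 3.3 Computation of $I^N$ and of the $SU$-ideals

For actions of unrestricted type we need two more generators, in dimensions $3$ and $4$.

From the definitions, $a_3$ does not depend on $s$, and $a_4=a_4|_{s=0}+sa_3$. So the ideal $(a_3,a_4)$ of $\Lambda[s]$ is generated by the values at $s=0$. We keep the names $a_3,a_4$ for these values. They are elements of $\Omega$, since $\mathfrak F$ is zero in their degrees.

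**Lemma 3.3.1.** *The classes $a_3,a_4$ are represented by admissible pairs of type $0$ with trivial $\ell$. The genus $\varphi_{ell}$, specialized at $C=D=0$, embeds $\Lambda_0=\Lambda/(a_3,a_4)$ into $\mathbf Q[A,B]$.*

**Proof.** We use the standard description of semifree actions (see [tD], [HT] and [BPR]). A fixed component $Y$, whose normal summands of weights $1$ and $-1$ have the cobordism Chern roots $y_i$ and $y'_j$, contributes the Laurent series
$$\Bigl\langle\prod_i(x+_\Omega y_i)^{-1}\prod_j(\bar x+_\Omega y_j')^{-1},\,[Y]\Bigr\rangle\in\Omega((x)).$$
If the sum of these series has no pole, the disc bundles can be closed up by a manifold with free action. The class of the resulting closed manifold is the constant term of the sum.

As in Step 1 of Proposition 2.2.1, the series $-\mathfrak y-\bar{\mathfrak y}-a_1\mathfrak x$ and $\mathfrak z-\mathfrak x^2-a_2\mathfrak x$, with $s=0$, arise from fixed data whose two normal summands have equal positive ranks. By (3) they have no pole and have the constant terms $a_3$ and $a_4$. This holds over $\Omega$ itself, because the coefficients concerned have degree $\le4$. The rotation numbers add up to $0$ at every fixed point, which proves the first assertion.

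For $C=D=0$ and $B=2c^2$ one has $g(u)=e^{Au/2}c/(2\sinh(cu/2))$ by [Hö, §2.3]. Here $\mathfrak x,\mathfrak y,\bar{\mathfrak y},\mathfrak z$ tend to $0$ as $cu\to+\infty$. So $a_3$ and $a_4$ map to $0$, by (3). By Proposition 2.2.1, $\Lambda_0$ is torsion free and has the Poincaré series of $\mathbf Q[A,B]$. Since it maps rationally onto this ring, the map is injective. ∎

**Proof of Theorem A, (3).** For $c\ne0$ and $0<j<N$ put
$$g^{(j)}(u)=e^{(1/2-j/N)cu}\,\frac{c}{2\sinh(cu/2)} .$$
Define $\varepsilon_{j,\alpha}:\mathcal P\to\mathbf C$ like $\varepsilon^N_{z,\alpha}$, with $g^{(j)}$ in place of $g_z$. On an $N$-manifold of dimension $d$ its value is $c^d\chi(X,K^{j/N})$.

A product of $N$ translates of $g^{(j)}$ has the period $2\pi i/c$ and decays at both ends of the period strip. So (2) shows that $\varepsilon_{j,\alpha}(\mathfrak J_N)=0$. Hence $\varepsilon_{j,\alpha}$ factors through $\mathcal A_N/(a_3,a_4)$.

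Let $X\in Z^N$, and write $\iota X=\sum_{i=0}^{N-2}\lambda_i\beta_i$ in this quotient, with $\lambda_i\in\Lambda_0$. Fix $A$ and $c$, and put $\alpha_j=A/2-(1/2-j/N)c$. Then
$$0=\varepsilon_{j,\alpha_j}(\iota X)=\sum_{i=0}^{N-2}\lambda_i(A,2c^2)\,p_i(-N\alpha_j).$$
Here $p_i(\mu)$ is the coefficient of $x^i$ in $\exp(\mu\,l(x))$, where $l$ is the logarithm of the genus at $(A,2c^2,0,0)$. The polynomial $p_i$ has degree exactly $i$, and the $N-1$ numbers $\alpha_j$ are distinct. So all $\lambda_i(A,2c^2)$ vanish, and $\lambda_i=0$ by Lemma 3.3.1.

Therefore $\iota X\in\mathfrak F\mathcal P+\mathfrak J_N+a_3\mathcal P+a_4\mathcal P$. This ideal is spanned by admissible pairs of types $1$ and $0$. Hence $\nu X=r\iota X\in I^N$. ∎

Define $I^{SU}$, $I^{SU,t}$ (for $t\in\mathbf Z$) and $J^{SU}$ as in [Hö, §1.3], but in the integral ring $\Omega^{SU}_*$. After inverting $2$, the statement about $J^{SU}$ in the next theorem follows from [To].

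**Theorem 3.3.2.** *In $\Omega^{SU}_*$ one has $2\ker\varphi_{ell}\subset J^{SU}\cap I^{SU,t}$ for all $t\ne0$, and $2\ker\hat A\subset I^{SU}$.*

**Proof.** Chapter 1 applies with $N=0$, trivial $\ell$, and $r(X)=\partial(X\times\mathbf{CP}_1)$. Then $r(X)=2X$ for every $SU$-manifold $X$. If $\varphi_{ell}(X)=0$, its class in $\Omega$ lies in $\mathfrak F$, by Proposition 2.2.1.

The genus $\varphi_{ell}$ of an $SU$-manifold does not involve $A$, and for $A=C=D=0$ it is the homogeneous $\hat A$-genus. So if $\hat A(X)=0$, the class of $X$ lies in $\mathfrak F+(a_3,a_4)$, by Lemma 3.3.1. In both cases apply $r$. ∎
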